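# Generic structural stability and failure of automatic transversality for the nonlocal Chafee–Infante equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=a(\|u_x\|^2)u_{xx}+\nu f(u)$ on an interval, with a fixed analytic Chafee–Infante nonlinearity $f$. We prove that the equation is Morse–Smale, and hence structurally stable, for an open dense set of coefficients $a$. The same holds within the class of non-decreasing coefficients. In contrast with the local equation, hyperbolicity of the equilibria does not imply transversality, and the equilibria do not determine the attractor. For a suitable fixed polynomial $f$, every finite tree occurs as a global attractor. All trees of a given size occur for equations that have the same equilibria and coincide near them.

## 1. Introduction

Consider
$$u_t=a(\|u_x\|^2)u_{xx}+\nu f(u),\qquad u(t,0)=u(t,\pi)=0, \tag{1}$$
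in $X=H^1_0(0,\pi)$, where $\|\cdot\|$ is the $L^2$ norm and $\nu>0$. Throughout, $f$ is real analytic and
$$f(0)=0,\quad f'(0)=1,\quad uf''(u)<0\ \ (u\ne0),\quad \limsup_{|u|\to\infty}f(u)/u<0 .$$
The model case is $f(u)=u-u^3$. For $1\le k<\infty$, let $\mathcal P^k$ be the open subset of $C_b^k([0,\infty))$ consisting of functions with positive infimum. We take $a\in\mathcal P^k$.

A change of time shows that (1) has the same orbits as
$$u_t=u_{xx}+\lambda(\|u_x\|^2)f(u),\qquad \lambda=\nu/a. \tag{2}$$
As in [CM, ACMV], linearizations refer to (2). The map $a\mapsto\nu/a$ is a homeomorphism of $\mathcal P^k$.

The semiflow is gradient and has a global attractor. It is *Morse–Smale* if all equilibria are hyperbolic and their stable and unstable manifolds intersect transversally. It is *structurally stable* if the flows on the attractors of all $C^1$-close coefficients are topologically equivalent.

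### Previous results

For constant $a$, the equilibria were found by Chafee and Infante [CI]. Henry [H85] and Angenent [A86] proved that transversality is *automatic* for local scalar equations on an interval: it follows from hyperbolicity.

For non-decreasing $a$ and odd $f$, the equilibria of (1) were found by Carvalho, Li, Luna and Moreira [CLLM], and their hyperbolicity was proved by Carvalho and Moreira [CM]. Moreira and Valero [MV] then showed by Conley index methods that the connection graph is that of the Chafee–Infante equation. They single out transversality as the missing step towards structural stability and call it "very challenging". The obstacle is that the linearization of (2) is nonlocal, so Sturm's zero number theory does not apply to it.

For general $a$, Arrieta, Carvalho, Moreira and Valero [ACMV] determined all equilibria, their hyperbolicity and their Morse indices. To my knowledge, transversality and the possible attractors have remained undetermined.

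The generic transversality theorems of Brunovský–Poláčik [BP] and Brunovský–Joly–Raugel [BJR] concern local equations and use $x$-dependent perturbations. Such perturbations leave the class (1). Within restricted classes of perturbations, generic transversality can fail [P].

### New results

**Theorem A (generic structural stability).** *Fix $f$, $\nu$ and $k$. The set of $a\in\mathcal P^k$ for which (1) is Morse–Smale is open and dense in $\mathcal P^k$. Its non-decreasing members form an open dense subset of the non-decreasing functions in $\mathcal P^k$. For all these coefficients, (1) is structurally stable.*

Only the function $a$ of one variable is perturbed, so every symmetry of the equation is kept.

Call a hyperbolic equilibrium a *sink* if its Morse index is $0$ and a *saddle* if it is $1$. We say that the attractor *is the graph $T$* if it is homeomorphic to $T$, with the sinks as vertices and the unstable manifolds of the saddles as edges.

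**Theorem B (all trees occur, and transversality is not automatic).** *Suppose $f'''(0)\ne0$ and either (i) $f^{(4)}(0)\neq0$, or (ii) $f$ is odd. Fix $\nu>0$ and $n\ge1$. There is a continuous family of smooth coefficients $a_\tau$, $\tau\in[0,\frac14]^n$, with the following properties.*

1. *All the equations have the same equilibria, and they coincide in a neighbourhood of these. Every equilibrium is a sink or a saddle.*
2. *For every rooted tree $T$ with $n$ edges, some $a_\tau$ gives a Morse–Smale equation whose attractor is $T$ in case (i), and two copies of $T$ joined at the root in case (ii).*
3. *If $n\ge2$, some $a_\tau$ has an orbit connecting two saddles. This connection is not transversal.*

Case (i) includes $u-u^3+u^4-u^5$, and case (ii) includes $u-u^3$. By comparison, a local equation $u_t=u_{xx}+f(u)$ with only sinks and saddles has a point or an arc as its attractor [B].

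Section 5 determines the attractor in the seven-equilibrium configuration for which [ACMV] gives an expected picture.

The coefficients in Theorem B are not monotone. I do not decide whether transversality holds for *every* non-decreasing $a$, nor whether Theorem A extends to non-analytic $f$.

## 2. Standard facts

Put $D=H^2\cap H^1_0$ and $G_\lambda(u)=\lambda(\|u_x\|^2)f(u)$. A *connection* is a non-constant solution on $\mathbb R$ that tends to equilibria $e_\pm$ as $t\to\pm\infty$.

**(F1) The attractor** [CM, ACMV]. The attractor is compact and connected. If all equilibria are hyperbolic, there are finitely many, and the attractor consists of them and of connections. Each connection has $e_-\neq e_+$ and converges exponentially.

On the attractor, $u$ lies between the two nonzero roots of $f$, by the maximum principle. Variation of constants then gives $\|u_x\|\le K_f\sup\lambda$.

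**(F2) Equilibria** [CI, ACMV]. The nonzero Dirichlet solutions of $\phi''+\mu f(\phi)=0$, $\mu>0$, are the functions $\phi^\pm_{j,\mu}$ with $j^2<\mu$. Here $\phi^\pm_{j,\mu}$ has $j-1$ interior zeros, and $\pm$ is the sign of its slope at $0$. The operator $\partial_x^2+\mu f'(\phi^\pm_{j,\mu})$ is invertible and has $j-1$ positive eigenvalues.

The function $R_j^\pm(\mu)=\|\partial_x\phi^\pm_{j,\mu}\|^2$ tends to $0$ as $\mu\downarrow j^2$. It is analytic by the implicit function theorem.

The function $\phi_{j,\mu}^\pm$ is an equilibrium of (2) exactly when $\lambda(R_j^\pm(\mu))=\mu$. Its linearization is self-adjoint. It is hyperbolic of index $j-1$ if $(\lambda\circ R_j^\pm)'(\mu)<1$, and of index $j$ if this derivative exceeds $1$. The linearization at $0$ is $\partial_x^2+\lambda(0)$.

**(F3) Zero number** [A86, A88, H85]. Let $v\not\equiv0$ solve $v_t=v_{xx}+q(t,x)v$ for $t\in\mathbb R$, with Dirichlet conditions and bounded continuous $q$. The number $z(v(t))$ of interior zeros is finite and non-increasing. It drops across any time at which $v$ has a multiple zero in $[0,\pi]$.

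Suppose that, at one end of $\mathbb R$, $v$ is bounded and $q(t)\to q_\infty$ uniformly, where $\partial_x^2+q_\infty$ is invertible with $i$ positive eigenvalues. If that end is $-\infty$, then $z(v(t))\le i-1$ for all $t$. If it is $+\infty$, then $z(v(t))\ge i$ for all $t$.

**(F4) Transversality criterion** [H85, BP, RS]. Put
$$\mathcal Y=L^2(\mathbb R;L^2),\qquad \mathcal W=H^1(\mathbb R;L^2)\cap L^2(\mathbb R;D)\subset C_0(\mathbb R;X).$$
The operators $\pm\partial_t-\partial_x^2:\mathcal W\to\mathcal Y$ are isomorphisms. For a connection $u$ between hyperbolic equilibria,
$$\mathcal L_u=\partial_t-\partial_x^2-G_\lambda'(u(t)):\mathcal W\to\mathcal Y$$
is Fredholm. Indeed, it is a compact perturbation of $\partial_t-L(t)$ for a self-adjoint path $L(t)$ with invertible limits.

The orthogonal complement of its range consists of the solutions $\psi\in\mathcal W$ of
$$-\psi_t=\psi_{xx}+\lambda(r)f'(u)\psi-2\lambda'(r)\,m\,u_{xx},\qquad r=\|u_x\|^2,\quad m=\langle\psi,f(u)\rangle. \tag{3}$$
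If $\psi=0$ is the only such solution, then $W^u(e_-)$ and $W^s(e_+)$ are transversal along $u$.

**(F5) Openness** [O, HMO]. Consider $C^1$ semiflows depending continuously on a parameter, with upper semicontinuous compact attractors, whose time-$t$ maps and their derivatives are injective. In such a family, the Morse–Smale property is open and implies structural stability.

This applies to (2). Injectivity follows from the standard backward uniqueness theorem for $\|v_t-v_{xx}\|\le K\|v_x\|$; see [MV, §2].

**(F6) Analyticity** [H81, §3.4]. A solution of a semilinear parabolic equation whose nonlinearity is analytic in time and state is analytic in time.

Along any nonzero solution we write
$$r=\|u_x\|^2,\qquad B=-\langle u_{xx},f(u)\rangle,\qquad C=\|u_{xx}\|^2\ge r>0 .$$
Then
$$\dot r=2(\lambda(r)B-C). \tag{4}$$

## 3. Proof of Theorem A

We use Sard's theorem and the adjoint equation, as in [BP]. A perturbation $h$ of $\lambda$ pairs with a solution of (3) through the integral $\int h(r)m\,dt$. Since $r(t)$ need not be monotone, different passages through the same level may cancel in this integral.

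We exclude such cancellation in two steps. For a *rough* $\lambda$, it implies a stronger cancellation, which is a closed condition. For an *analytic* $\lambda$, the stronger cancellation forces $m\equiv0$. Equation (3) is then local, and Sturm theory gives a contradiction.

### 3.1 Setting

By (F2) and Sard's theorem, all equilibria of $\lambda+c$ are hyperbolic for almost every small constant $c$. It suffices that $\lambda(0)+c$ is not a perfect square and that $c$ is a regular value of all the functions $\mu-\lambda(R_j^\pm(\mu))$.

By compactness and the implicit function theorem, we may therefore work in a small open set $\mathcal U\subset\mathcal P^k$ on which all equilibria are hyperbolic and form finitely many continuous branches $e(\lambda)$. Fix $R$ such that $r<R$ on the attractors of all $\lambda\in\mathcal U$.

An *obstruction* is a pair $(u,\psi)$, where $u$ is a connection and $\psi\in\mathcal W$ solves (3) with $\|\psi\|_{\mathcal Y}=1$. For an obstruction put
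$$r_\pm=\|\partial_xe_\pm\|^2,\qquad S=\mathbb R\setminus\{r_-,r_+\},\qquad w=\dot r/C .$$
We consider two conditions:
$$\int_{\mathbb R} h(r)\,m\,dt=0\quad\text{for all }h\in C_c(S), \tag{I}$$
$$\int_{\mathbb R} \eta(r,w)\,m\,dt=0\quad\text{for all }\eta\in C_c\big(S\times(\mathbb R\setminus\{0\})\big). \tag{II}$$
Compact subsets of $S$ have compact preimage under $r$. So each regular value in $S\cap r(\mathbb R)$ lies in an open interval $J$ over which $r$ has finitely many inverse branches $t_1(s),\dots,t_l(s)$.

### 3.2 The Sturm argument

**Lemma 1.** *For every obstruction, $m\not\equiv0$.*

*Proof.* Let $\iota(e)$ be the number of positive eigenvalues of the local operator $\partial_x^2+\lambda(\|e_x\|^2)f'(e)$. This operator is invertible, and $\iota(e)=z(e)$ if $e\ne0$.

We claim that $\iota(e_-)\ge\iota(e_+)$. Fact (F3) applies to $u$ itself, with $q=\lambda(r)f(u)/u$. Moreover $u(t)\to e_\pm$ in $C^1$, and nonzero equilibria have only simple zeros. There are three cases.

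- If both limits are nonzero, then $z(e_-)\ge z(e_+)$.
- If $e_-=0$, then $z(e_+)\le z(u(t))\le\iota(0)-1$.
- If $e_+=0$, then $z(e_-)\ge z(u(t))\ge\iota(0)$.

This proves the claim. If $m\equiv0$, then (3) is local. Applying (F3) to $\psi(-t)$, as in the argument of Henry and Angenent, gives $\iota(e_-)\le z(\psi(t))\le\iota(e_+)-1$. This contradicts the claim. ∎

### 3.3 Rough coefficients

Write $C^{k,1/4}$ for the functions whose $k$-th derivative is locally $\frac14$-Hölder.

**Lemma 2.** *For every obstruction, $r\in C^{k+1}(\mathbb R)$, and $B$, $C$ and $m\dot r$ belong to $C^{k,1/4}(\mathbb R)$.*

*Proof.* Let $\mathcal Tg(t)=\int_0^\infty e^{s\partial_x^2}g(t-s)\,ds$. By the smoothing estimates for the heat semigroup, $\mathcal T$ maps $C_b^j(\mathbb R;L^2)$ boundedly to $C_b^{j,1/4}(\mathbb R;X)$, and $C_b^j(\mathbb R;X)$ boundedly to $C_b^{j,1/4}(\mathbb R;D)$. We have $u=\mathcal TG_\lambda(u)$, and $f$ acts smoothly on both $X$ and $D$.

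For $0\le j\le k$ this gives the implications
$$u\in C_b^j(X)\ \Rightarrow\ u\in C_b^{j,1/4}(D)\ \Rightarrow\ u_{xx}=\mathcal T\partial_x^2G_\lambda(u)\in C_b^j(X)\ \Rightarrow\ u\in C_b^{j+1}(X). \tag{5}$$
Induction on $j$ proves the assertions about $r$, $B$ and $C$.

The same argument applies to (3) in reversed time. For $j\le k-1$ it leads from $\psi\in C^j_b(L^2)$ successively to $\psi\in C_b^j(X)$, $\psi\in C_b^j(D)$ and $\psi\in C_b^{j+1}(L^2)$. Thus $\psi\in C^k_b(L^2)\cap C_b(D)$.

From (2), (3) and (4),
$$\dot m=-\langle\psi,f''(u)u_x^2\rangle-2\lambda'(r)Bm,\qquad \ddot r=2\lambda'(r)B\dot r+2(\lambda(r)\dot B-\dot C).$$
The terms containing $\lambda'$ cancel in the derivative of the product:
$$\frac{d}{dt}(m\dot r)=-\dot r\,\langle\psi,f''(u)u_x^2\rangle+2m(\lambda(r)\dot B-\dot C).$$
The right side belongs to $C^{k-1,1/4}$. ∎

Call $\lambda$ *rough* if it is of class $C^{k,1/4}$ on no open subinterval of $[0,R]$. Rough functions are dense in $\mathcal P^k$. To see this, approximate by a function that is polynomial on $[0,R]$, and add a small function whose $k$-th derivative there is a nowhere $\frac14$-Hölder Weierstrass function.

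**Lemma 3.** *If $\lambda$ is rough, every obstruction satisfying (I) satisfies (II).*

*Proof.* Take $J$ and $t_1,\dots,t_l$ as in §3.1. Changing variables in (I) gives
$$\sum_i \frac{m}{|\dot r|}(t_i(s))=0\qquad(s\in J).$$
By (4), this says that $\Phi(s,\lambda(s))=0$, where
$$\Phi(s,\xi)=\sum_i\left.\frac{\operatorname{sgn}(\dot r)\,m\dot r}{4(\xi B-C)^2}\right|_{t=t_i(s)} .$$
By Lemma 2, $\Phi$ and all its $\xi$-derivatives are of class $C^{k,1/4}$ near the graph of $\lambda|_J$.

If $\Phi_\xi(s,\lambda(s))\neq0$ at some point, then near that point $\lambda'=-(\Phi_s/\Phi_\xi)(s,\lambda(s))$ belongs to $C^{k-1,1/4}$. This contradicts roughness. So $\Phi_\xi$ also vanishes on the graph. Repeating the argument, so does $\partial_\xi^p\Phi$ for every $p\ge0$. Explicitly,
$$\sum_i\left.\frac m{|\dot r|}\Big(\frac{2B}{\dot r}\Big)^p\right|_{t=t_i(s)}=0\qquad(p\ge0).$$

For fixed $s$, the quantity $2B/\dot r=(1+2/w)/\lambda(s)$ is an injective function of $w\ne0$. Polynomial interpolation therefore gives
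$$\sum_i\left.\frac{m\,\eta(s,w)}{|\dot r|}\right|_{t=t_i(s)}=0$$
for every $\eta$. This holds at every regular value $s\in S$, and hence almost everywhere. Integrating in $s$ and using the area formula gives (II). ∎

### 3.4 Analytic coefficients

Let $\Gamma$ be the set of points $(s,\mu)$ that lie on two of the curves $s=R_j^\pm(\mu)$ with different values of $j$. This set is countable. Indeed, the curves are analytic, and for $j>j'$ they differ near $\mu=j^2$.

Call $\lambda$ *tame* if it is a polynomial on $[0,R]$ and its graph misses $\Gamma$. Tame functions are dense, since $\Gamma$ can be avoided by adding a small constant.

**Lemma 4.** *If $\lambda\in\mathcal U$ is tame, no obstruction satisfies (II).*

*Proof.* By (F6), $u$ is analytic in time with values in $X$. By the equation, it is also analytic with values in $D$. Applying (F6) to (3) shows that $\psi$ is analytic. Thus $r$, $C$, $w$ and $m$ are analytic.

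*The function $r$ is not constant.* Otherwise $e_-$ and $e_+$ would be nonzero, with the same values of $r$ and $\mu$. Since the graph of $\lambda$ misses $\Gamma$, they would be $\phi_{j,\mu}^+$ and $\phi^-_{j,\mu}$ for a single $j$. Then $z(u(t))$ would be constant while $u_x(t,0)$ changes sign. This contradicts (F3).

We can therefore choose $J$ with inverse branches $t_1,\dots,t_l$, where $l\ge1$.

*The functions $w\circ t_i$ are pairwise distinct.* Introduce the new time $\zeta=\int_0^tC\,dt$. Its range is an unbounded interval, because at least one of $e_\pm$ is nonzero. As a function of $\zeta$, $r$ is analytic and $dr/d\zeta=w$.

Suppose two branches give the same function $W=w\circ t_i$. On both branches, $r$ solves the autonomous equation $dr/d\zeta=W(r)$. Hence $r(\zeta+P)=r(\zeta)$ on an interval, for some $P\ne0$. By analyticity this holds wherever both sides are defined. Since $r$ converges at an infinite end of the $\zeta$-interval, it must be constant, a contradiction.

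Now pass to a subinterval of $J$ on which the functions $w\circ t_i$ have ranges with disjoint compact closures not containing $0$. In (II) take $\eta(s,w)=h(s)\eta_0(w)$, where $h$ is supported in this subinterval and $\eta_0$ equals $1$ on the first range and $0$ on the others. It follows that $m$ vanishes on an interval. By analyticity $m\equiv0$, contradicting Lemma 1. ∎

### 3.5 Conclusion of the proof

Fix two distinct branches of equilibria $e_\pm(\lambda)$. For $N\in\mathbb N$, an *$N$-obstruction* is an obstruction with
$$\|u(t)-e_\pm(\lambda)\|_X\le Ne^{-|t|/N}\qquad(\pm t\ge0).$$
Let $\mathcal B_N$ be the set of $\lambda\in\mathcal U$ that have an $N$-obstruction. Let $\mathcal B_N^{\rm I}$ and $\mathcal B_N^{\rm II}$ be the sets of $\lambda\in\mathcal U$ that have one satisfying (I) or (II), respectively.

**Step 1: the three sets are closed in $\mathcal U$.** Let $\lambda_n\to\lambda$ in $\mathcal U$, with $N$-obstructions $(u_n,\psi_n)$. The bounds in (5) for $j=0$ are uniform in $n$. By Arzelà–Ascoli, a subsequence of $u_n$ converges locally uniformly in $D$. By the exponential bounds it also converges uniformly on $\mathbb R$ in $X$. The limit $u$ is a connection satisfying the same bounds.

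Thus $\mathcal L_{u_n}\to\mathcal L_u$ in norm, and $\mathcal L_u^*\psi_n\to0$. Since $\mathcal L_u^*$ is Fredholm, a further subsequence of $\psi_n$ converges in $\mathcal Y$. The limit $(u,\psi)$ is an $N$-obstruction.

A test function allowed in (I) or (II) for the limit is also allowed for all large $n$. The corresponding integrands are supported in a fixed compact time interval, and the integrals converge. So (I) and (II) pass to the limit.

**Step 2: $\mathcal B_N^{\rm I}$ has empty interior.** Suppose it contains a nonempty open set $\mathcal V$. By Lemma 3, the rough elements of $\mathcal V$ lie in $\mathcal B_N^{\rm II}$. They are dense in $\mathcal V$, so $\mathcal V\subset\mathcal B_N^{\rm II}$ by Step 1. But $\mathcal V$ contains a tame function, contradicting Lemma 4.

**Step 3: $\mathcal B_N$ has empty interior.** Otherwise, by Steps 1 and 2, its interior contains a tame $\lambda\notin\mathcal B_N^{\rm I}$.

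The $N$-obstructions of $\lambda$ form a compact set by Step 1, and each of them violates (I). Hence there are $h_1,\dots,h_d\in C_c^\infty(S)$ such that every $N$-obstruction of $\lambda$ satisfies
$$\Big(\int h_i(r)\,m\,dt\Big)_{i=1}^d\ne0. \tag{6}$$
Put $\lambda_p=\lambda+\sum p_ih_i$ for $p\in\mathbb R^d$. This perturbation does not move $e_\pm$. By the compactness in Step 1, (6) also holds for every $N$-obstruction of $\lambda_p$ when $p$ is small.

Choose a smooth path $\bar u$ in $D$ that equals $e_\pm$ for $\pm t\ge1$. Define
$$\mathcal F(u,p)=u_t-u_{xx}-G_{\lambda_p}(u)\in\mathcal Y$$
for small $p$ and for $u\in\bar u+\mathcal W$ with $\sup_t r<R$. This map is $C^\infty$, because $\mathcal W\subset L^2(\mathbb R;X)\cap C_0(\mathbb R;X)$ and $\lambda_p$ is smooth on $[0,R]$. All connections from $e_-$ to $e_+$ are zeros of $\mathcal F$. At such a zero its derivative is the Fredholm operator
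$$(v,q)\mapsto\mathcal L_uv-\sum_i q_ih_i(r)f(u).$$

The zeros at which this derivative is onto form a finite-dimensional, second countable, smooth manifold $Z$. By Sard's theorem, the projection $Z\to\mathbb R^d$ has arbitrarily small regular values $p$. For such $p$, the operator $\mathcal L_u$ is onto at every $(u,p)\in Z$.

However, $\lambda_p\in\mathcal B_N$ has an $N$-obstruction $(u,\psi)$. Condition (6) holds for every unit vector orthogonal to the range of $\mathcal L_u$, so $(u,p)\in Z$. Hence $\mathcal L_u$ is onto, which contradicts $\psi\ne0$.

**Step 4: Baire's theorem.** The union of the sets $\mathcal B_N$, over all $N$ and all pairs of branches, has dense complement in $\mathcal U$. By (F1) and (F4), every $\lambda$ in this complement is Morse–Smale. Openness and structural stability follow from (F5).

Finally, let $a$ be non-decreasing. After adding a small multiple of $s/(1+s)$, we may assume $a'>0$. Choose $R$ valid for a neighbourhood of $a$, and a smooth compactly supported cutoff $\omega$ equal to $1$ on $[0,R]$. Let $\tilde a$ be a Morse–Smale coefficient sufficiently close to $a$. Then $a+\omega(\tilde a-a)$ is increasing and close to $a$. It has the same attractor as $\tilde a$ and defines the same equation near that attractor, so it is Morse–Smale. This proves Theorem A. ∎

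## 4. Proof of Theorem B

The coefficient $\lambda$ will be tiny except for $n$ narrow spikes. Each spike creates a sink and a saddle. An orbit that leaves a saddle records in its third Fourier coefficient how far it has travelled. The height of a spike then decides which orbits are caught there.

After rescaling $u$, and changing its sign if necessary,
$$f(u)=u-u^3+\beta u^4+O(u^5),$$
with $\beta>0$ in case (i) and $\beta=0$ in case (ii). We also multiply the $L^2$ inner product by $2/\pi$, so that $\|\sin jx\|=1$. These changes only rescale the argument of $\lambda$.

Below, $\varepsilon>0$ is sufficiently small, and all implied constants depend only on $f$ and $n$. Put $\theta=B/C$, so that
$$\dot r=2C(\lambda(r)\theta-1). \tag{7}$$

### 4.1 An expansion

Suppose that
$$u=A\sin x+A^3y,\qquad y\perp\sin x,\qquad y=\tfrac{\sigma}{32}\sin3x+O_D(\varepsilon), \tag{8}$$
with $0<|A|=O(\varepsilon)$ and $\sigma=32\langle y,\sin3x\rangle=O(1)$. Define
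$$\theta_0(A)=\frac{\langle\sin x,f(A\sin x)\rangle}{A}=1-\frac34A^2+\frac{32\beta}{15\pi}A^3+O(A^4).$$
Write $b=\sigma/32$. Using $\sin^3x=\frac34\sin x-\frac14\sin3x$, we find
$$r=A^2+O(A^6),\qquad C=A^2+A^6\big(81b^2+O(\varepsilon)\big),$$
$$B=A^2\theta_0(A)+A^6\big(9b^2+3b+O(\varepsilon)\big).$$
The term $3b$ is the sum of $\langle y_{xx},\sin^3x\rangle=\frac94b$ and $-3\langle y,\sin^3x\rangle=\frac34b$. Dividing gives
$$\theta=\theta_0(\pm\sqrt r)+\frac3{128}r^2\big(g(\sigma)+O(\varepsilon)\big),\qquad g(\sigma)=4\sigma-3\sigma^2, \tag{9}$$
where $\pm$ is the sign of $A$. The function $g$ is concave and is increasing on $[0,\frac14]$. Moreover $g(\frac14)<g(1)=1$.

By Lyapunov–Schmidt reduction at $\mu=1$, the small nonzero solutions of $\phi''+\mu f(\phi)=0$ with $0<\mu\le2$ form a smooth curve
$$\phi=A\sin x+\tfrac1{32}A^3\sin3x+O_D(A^4),\qquad \mu=1+\tfrac34A^2+O(A^3).$$
On its halves $\pm A>0$, write $\mu=\mu_\pm(r)$. Then $\mu_\pm'(r)\to\frac34$ as $r\to0$. By (7), $1/\mu_\pm(r)$ is given by (9) with $\sigma=1$.

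### 4.2 The coefficients and their equilibria

For $1\le j\le n$, put
$$\rho_j=2^j\varepsilon^2,\qquad I_j=[\rho_j-\varepsilon^7,\rho_j+\varepsilon^7].$$
For $\alpha\in[0,\frac14]$, define heights $H_j(\alpha)$ by
$$\frac1{H_j(\alpha)}=\theta_0(\sqrt{\rho_j})+\frac3{128}\rho_j^2\,g(\alpha).$$
They decrease with $\alpha$ and equal $1+O(\varepsilon^2)$. If (8) holds with $A>0$ and $r\in I_j$, then (9) gives
$$\theta-\frac1{H_j(\alpha)}=\frac3{128}\rho_j^2\big(g(\sigma)-g(\alpha)+O(\varepsilon)\big). \tag{10}$$

Let $\chi(\xi)=\exp(-\xi^2/(1-\xi^2))$ for $|\xi|<1$, and $\chi=0$ otherwise. Set
$$\lambda_*(s)=\varepsilon+\sum_j\big(H_j(\tfrac14)-\varepsilon\big)\,\chi\Big(\frac{s-\rho_j}{\varepsilon^7}\Big),$$
$$\lambda_\tau(s)=\lambda_*(s)+\sum_j\big(H_j(\tau_j)-H_j(\tfrac14)\big)\,\chi\Big(\frac{s-\rho_j}{\varepsilon^{10}}\Big),$$
and $a_\tau=\nu/\lambda_\tau$. Then $\varepsilon\le\lambda_\tau\le2$. The maximum of $\lambda_\tau$ on $I_j$ is $\lambda_\tau(\rho_j)=H_j(\tau_j)$.

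Since $f'\le1$, we have $B=\langle f'(u)u_x,u_x\rangle\le r\le C$. Hence $\dot r\le-2(1-\varepsilon)r$ outside the interiors of the $I_j$. Consequently:

- $r=O(\varepsilon^2)$ on the attractor;
- $r$ can leave $I_j$ only downwards, and then never returns;
- every nonzero equilibrium has $r$ in some $I_j$.

The equilibrium $p_0=0$ is a sink, because $\lambda_\tau(0)=\varepsilon$.

Positive equilibria correspond to solutions of $\lambda_\tau(s)=\mu_+(s)$. By (10), $H_j(\frac14)-\mu_+(s)$ is positive and of exact order $\varepsilon^4$ on $I_j$. So at any solution of $\lambda_*=\mu_+$ in $I_j$,
$$|s-\rho_j|\asymp\varepsilon^9,\qquad |\lambda_*'(s)|\asymp\varepsilon^{-5}.$$
Since $\mu_+'$ is bounded, all crossings on a given side of $\rho_j$ are transversal and have the same direction. There is therefore exactly one on each side. By (F2), the left crossing is a saddle $q_j$ and the right crossing is a sink $p_j$.

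The correction $\lambda_\tau-\lambda_*$ is non-negative and supported where $|s-\rho_j|\le\varepsilon^{10}$. This is strictly between the two crossings, where $\lambda_*>\mu_+$. It creates no positive equilibria and vanishes near the existing ones.

In case (ii), the negative equilibria are $-p_j$ and $-q_j$. In case (i) there are none. Indeed, $\theta_0(\sqrt s)-\theta_0(-\sqrt s)\asymp\varepsilon^3$ on $I_j$, so $\mu_->H_j(0)\ge\lambda_\tau$ there. This proves part 1.

### 4.3 The dynamics on the attractor

**Lemma 5.** *Along every connection, $A$ does not vanish, (8) holds, and, with $\lambda=\lambda_\tau(r(t))$,*
$$\frac{\dot r}{r}=2(\lambda-1)+O(\varepsilon^2),\qquad \dot\sigma=8\lambda-(6+2\lambda)\sigma+O(\varepsilon). \tag{11}$$

*Proof.* Put $A=\langle u,\sin x\rangle=O(\varepsilon)$ and $y=A^{-3}(u-A\sin x)$. The connection starts at a nonzero equilibrium, where $\|y_x\|=\frac3{32}+O(\varepsilon)$. As long as $A\ne0$ and $\|y_x\|\le2$, projecting (2) gives
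$$\dot A=(\lambda-1+O(\varepsilon^2))A,\qquad y_t=y_{xx}+(3-2\lambda)y+\tfrac\lambda4\sin3x+O_X(\varepsilon).$$
No derivative of $\lambda_\tau$ enters these estimates.

On the orthogonal complement of $\sin x$, the homogeneous equation for $y$ contracts at rate at least $1$. Variation of constants from $t=-\infty$ therefore gives $\|y_x\|\le\frac32+O(\varepsilon)<2$. The equation for $A$ shows that $A$ cannot reach zero in finite time. So both conditions hold for all time.

The part of $y$ orthogonal to $\sin3x$ has forcing $O_X(\varepsilon)$. By parabolic smoothing it is $O_D(\varepsilon)$, which proves (8). The $\sin3x$ component gives the equation for $\sigma$. The equation for $r$ follows from (7) and §4.1. ∎

Between consecutive intervals $I_j$ we have $\lambda=\varepsilon$, and the passage takes time $O(1)$. During such a passage, (11) gives
$$\sigma(t)=\Big(\frac{r(t)}{r(t_0)}\Big)^3\sigma(t_0)+O(\varepsilon). \tag{12}$$

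Inside $I_j$ we use the following consequence of (11), in which $\lambda$ cancels:
$$\frac d{dt}\big[r(4-\sigma)\big]=8r\big(\sigma-1+O(\varepsilon)\big).$$
While $r\in I_j$, the quantity $\tilde\sigma=4-r(4-\sigma)/\rho_j$ equals $\sigma+O(\varepsilon^5)$ and satisfies $d\tilde\sigma/dt=8(1-\tilde\sigma)+O(\varepsilon)$. So if $r\in I_j$ throughout $[t_0,t]$, then
$$\sigma(t)=1+(\sigma(t_0)-1)e^{-8(t-t_0)}+O(\varepsilon), \tag{13}$$
uniformly in $t-t_0$.

**Lemma 6.** *Let $\tau_j\ge\frac148^{-n}$. Suppose a connection with $A>0$ enters $I_j$ from above with $\sigma=\sigma_*+O(\varepsilon)$.*

*(a) If $0\le\sigma_*\le\tau_j/2$, it crosses $I_j$, and $\sigma$ changes by $O(\varepsilon)$.*

*(b) If $4\tau_j\le\sigma_*\le\frac18$, it converges to $p_j$.*

*Proof.* (a) Since $\dot\sigma=O(1)$, we have $\sigma=\sigma_*+O(\sqrt\varepsilon)$ for a time $\sqrt\varepsilon$ after entry. During this time, and while $r\in I_j$, (10) gives
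$$\lambda\theta-1\le H_j(\tau_j)\theta-1\le-c\varepsilon^4$$
for some $c>0$. By (7), $\dot r\le-c\varepsilon^6$. The interval has length $2\varepsilon^7$, so it is crossed in time $O(\varepsilon)$.

(b) By (13), $\sigma$ stays within $O(\varepsilon)$ of $[\sigma_*,1]$ while $r\in I_j$. On $[\sigma_*,1]$, concavity gives $g\ge\min\{g(\sigma_*),1\}\ge g(\tau_j)+c$. By (7) and (10), $\dot r>0$ whenever $r=\rho_j$. So $r$ remains in $[\rho_j,\rho_j+\varepsilon^7]$ for all later time. The only positive equilibrium there is $p_j$. ∎

### 4.4 Realizing a tree

Label the vertices of $T$ by $0,\dots,n$ in depth-first preorder, with root $0$. If $j$ has $d_j$ proper descendants, they are $j+1,\dots,j+d_j$. Choose
$$\tau_j=\tfrac14\,8^{-d_j}.$$

Consider either of the two orbits leaving $q_i$. If it stays in $I_i$, it converges to $p_i$. Otherwise it exits with $\sigma=1+O(\varepsilon)$, by (13) with $t_0\to-\infty$.

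By (12) and Lemma 6(a), until it is caught it reaches each successive $I_j$, $j<i$, with
$$\sigma=8^{-(i-j)}+O(\varepsilon).$$
If $i-j>d_j$, then $8^{-(i-j)}\le\tau_j/2$ and the orbit passes. If $i-j\le d_j$, then $8^{-(i-j)}\ge4\tau_j$ and it converges to $p_j$. If it passes all the intervals, it converges to $p_0$. Thus it ends at the sink labelled by the largest proper ancestor of $i$, which is the parent of $i$.

All connections therefore end at sinks, so the equation is Morse–Smale. Its attractor is a graph with $n+1$ vertices and $n$ edges in case (i), and with $2n+1$ vertices and $2n$ edges in case (ii). This graph is connected by (F1), so it is a tree and has no loops. Hence the two orbits leaving $q_i$ have different limits: one is $p_i$, and the other is the sink of the parent of $i$. Together with the symmetry $u\mapsto-u$ in case (ii), this proves part 2.

For part 3, suppose that no $a_\tau$ has a connection between saddles. The local unstable manifolds of the saddles do not depend on $\tau$. Convergence of a given unstable branch to a given sink is an open condition on $\tau$. Since $[0,\frac14]^n$ is connected, the limit of each branch is then independent of $\tau$.

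But part 2 realizes both a path, in which $q_2$ connects to $p_1$, and a star centred at the root, in which it does not. This contradiction shows that a connection between saddles occurs for some $\tau$. Along it, the tangent line of the unstable manifold is spanned by $u_t$ and lies in the tangent hyperplane of the stable manifold. So the connection is not transversal. ∎

## 5. The seven-equilibrium example

Theorem B shows that the attractor cannot in general be read off from the equilibria. It can in the configuration of the last example of [ACMV].

**Proposition C.** *Let $f$ be odd and $1<\lambda(0)<4$. Suppose the nonzero equilibria are hyperbolic and are exactly $\pm\phi$, $\pm p$ and $\pm q$. Here $\phi$ is a positive sink, while $p$ and $q$ have one interior zero, positive slope at $0$, and indices $1$ and $2$.*

*Then (1) is Morse–Smale. Its connections are exactly the following: from $q$ to $0$ and $p$; from $-q$ to $0$ and $-p$; and from each of $0,\pm p,\pm q$ to both $\phi$ and $-\phi$.*

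*Proof.* The equation commutes with $Qu(x)=-u(\pi-x)$. The fixed space $Y$ of $Q$ contains $E=\{0,\pm p,\pm q\}$.

At each $e\in E$ we have $\iota(e)=1$, and the unstable eigenfunction of the local operator is even about $\pi/2$. On even functions the nonlocal part of the linearization vanishes. So within $Y$ the points $0,\pm p$ are sinks and $\pm q$ are saddles.

Let $u$ connect two points of $E$. The solutions $u$ and $Qu$ have the same $r(t)$, so $v=u-Qu$ solves a local linear equation. If $v\neq0$, then (F3) gives $1\le z(v)\le0$. Hence $u$ lies in $Y$ and starts at $\pm q$.

Orbits in $Y$ that leave $q$ stay positive on $(0,\pi/2)$, so they end at $0$ or $p$. Both limits occur, because the attractor in $Y$ is connected. The case of $-q$ is symmetric.

Along these connections, the even and odd parts of a solution of (3) solve (3) separately. The even part has $m\equiv0$ and vanishes by Lemma 1. The odd part has constant pairing with every forward solution of the linearized equation in $Y$. All such solutions decay, so the odd part vanishes too. These connections are therefore transversal.

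Finally, each $e\in E$ has an unstable orbit outside $Y$. It must end at one of the sinks $\pm\phi$, and its image under $Q$ ends at the other. Connections to sinks are always transversal. ∎
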